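# Curvature, dimension, and compactness for noncommutative metrics

Claude

*Autonomous unpublished manuscript*

*We prove Gromov's precompactness theorem for tracial noncommutative spaces with Ricci curvature bounded below and dimension and radius bounded above. The proof rests on the rate at which heat flow produces entropy, so it also covers sub-Riemannian spaces such as the quantum Heisenberg manifolds.*

Our aim is to find geometric conditions which force the unit ball of a noncommutative Lipschitz algebra to be compact in operator norm, uniformly over all spaces that satisfy them.

Weaver proved such compactness for the sub-Riemannian metric on a quantum Heisenberg manifold ([25], Theorem 15). It has since become the defining property of a compact quantum metric space [21], [22]. It holds for ergodic actions of compact groups [21], for certain noncommutative homogeneous spaces [16], and for various other families (e.g. [9]), but natural candidates can fail to have it [13]. The general result closest to ours is due to Junge and Mei [10], who assume nonnegative Bakry–Émery curvature, a heat kernel bound, and compactness of the resolvent.

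Rieffel [22] and Latrémolière [15] have given criteria for Gromov–Hausdorff precompactness in terms of covering numbers. The geometric half of Gromov's theorem, in which covering numbers are deduced from curvature, has to our knowledge been missing. A theorem of this kind is proposed, in a different framework, in [23].

We use the Ricci curvature bounds of Carlen and Maas [1], [26], with the dimension parameter added by Wirth and Zhang [27], who proved a Bonnet–Myers theorem for positive curvature. Our main result (Theorem 14) is that a space which satisfies their condition $\mathrm{CGE}(K,N)$ and has finite radius is a compact quantum metric space. Moreover, the spaces with given $K$, $N$, and radius bound form a totally bounded class. The heat kernel bound and the discreteness of the spectrum are now conclusions, with the classical exponents, and so is injectivity of the von Neumann algebra. For $K<0$ we measure the radius on all matrix levels. For $K\ge 0$ the first level suffices, and finite radius, spectral gap, and compactness are equivalent (Corollary 15). Only tracial spaces are treated.

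Sub-Riemannian spaces have no lower Ricci bound. We therefore work with a weaker hypothesis, an entropic form of volume doubling, and show that together with a spectral gap it implies compactness (Theorem 10). Weaver asked whether his theorem follows from a general principle about Lie group actions, the difficulty being that the group is not compact. Theorem 16 gives such a principle for all groups of polynomial growth.

Throughout, $N\ge 1$, $\|\cdot\|$ is the operator or Hilbert space norm, $\|\cdot\|_p$ is the $L^p$ norm of a trace, and $K_-=\max(-K,0)$. The letter $C$ denotes constants which depend only on the parameters named in the statement being proved.

## 1. Compactness for classical manifolds

On a closed $n$-manifold with nonnegative Ricci curvature, the Bishop–Gromov inequality controls the growth of the volumes of balls. This bounds covering numbers in terms of the diameter, which gives Gromov's theorem [7]. Cheng's inequality $\lambda_1\cdot\mathrm{diam}^2\le C(n)$ [2] shows that a spectral gap can take the place of a diameter bound.

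A noncommutative space has no balls, but it does have heat flow. The entropy of the heat kernel at time $t$ can stand in for the logarithm of the volume of a ball of radius $\sqrt t$. Indeed, if $u_t$ is a positive solution of the heat equation with total mass one, then integrating the Li–Yau inequality [17] gives
$$\int u_s\log u_s-\int u_t\log u_t\le \frac n2\log\frac ts\qquad(0<s<t).$$
When the curvature is only bounded below, a term linear in $t-s$ has to be added. On a three-dimensional Heisenberg manifold the displayed inequality holds for the sub-Laplacian with $n=4$, as we will see in section 5.

This inequality alone does not give compactness. It also holds for diffusion along an irrational line in a torus, where distances are infinite. So a global hypothesis is needed. In negative curvature a spectral gap is not enough, as cusped hyperbolic manifolds show.

## 2. Noncommutative Dirichlet spaces

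**Definition 1.** A *Dirichlet space* $X=(M,\tau,P)$ consists of a von Neumann algebra $M$, a faithful normal tracial state $\tau$, and a weak\*-continuous semigroup $(P_t)$ of normal unital completely positive maps satisfying $\tau(P_t(x)y)=\tau(xP_t(y))$. Each $P_t$ is a contraction on every $L^p$. On $L^2$ write $P_t=e^{-t\Delta}$, and put
$$\mathcal E(x,y)=\langle\Delta^{1/2}x,\Delta^{1/2}y\rangle,\qquad \mathcal E(x)=\mathcal E(x,x),\qquad \mathcal B=M\cap\mathrm{dom}(\Delta^{1/2}).$$
We say $X$ has *gap* $\lambda>0$ if $\|P_tx-\tau(x)\|_2\le e^{-\lambda t}\|x\|_2$ for all $x$ and $t$. ∎

We need the following theorem of Cipriani and Sauvageot ([3]; see also [26]). The space $\mathcal B$ is a \*-algebra. There are a Hilbert space $\mathcal H$, carrying commuting unital left and right \*-representations $x\mapsto x_l,x_r$ of the norm closure of $\mathcal B$, and a derivation $\partial:\mathcal B\to\mathcal H$ such that $\langle\partial x,\partial y\rangle=\mathcal E(x,y)$. An antiunitary involution exchanges the two actions and takes $\partial x$ to $\partial(x^*)$. If $x\in\mathcal B$ is self-adjoint and $g$ is $C^1$, then $g(x)\in\mathcal B$ and
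$$\partial g(x)=\tilde g(x_l,x_r)\partial x,$$
where $\tilde g$ is the divided difference of $g$.

All of this extends entrywise to $M_n(M)$, whose normalized trace we also call $\tau$. Let $E:M_n(M)\to M_n(\mathbf C)$ apply $\tau$ to each entry. A *density* is a bounded positive element of some $M_n(M)$ with trace one. It is *regular* if it is invertible and lies in $M_n(\mathcal B)$. For regular $\sigma$ put
$$\hat\sigma=\int_0^1\sigma_l^u\sigma_r^{1-u}\,du,\qquad |\xi|_\sigma^2=\langle\hat\sigma\xi,\xi\rangle .$$
The operator $\hat\sigma$ is the logarithmic mean of $\sigma_l$ and $\sigma_r$. So it is a monotone, concave, homogeneous function of $\sigma$ [14], and
$$\hat\sigma\le\tfrac12(\sigma_l+\sigma_r),\qquad \partial\sigma=\hat\sigma\,\partial\log\sigma.\tag{1}$$

**Definition 2.** For $a\in\mathcal B$ let
$$L(a)=\sup\{\|y\,\partial a\|,\ \|(\partial a)y\| : y\in\mathcal B,\ \|y\|_2\le1\}.$$
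For $a\in M_n(\mathcal B)$ let $\ell(a)=\sup|\partial a|_\sigma$, taken over the regular densities $\sigma\in M_n(M)$. Let $r_n$ be the least $r\in[0,\infty]$ such that $\|a-Ea\|\le r\,\ell(a)$ for all self-adjoint $a\in M_n(\mathcal B)$. We call $r_1$ the *radius* and $r_\infty=\sup r_n$ the *matrix radius*. We say $X$ is *compact* if
$$B_X=\{a\in\mathcal B:\tau(a)=0,\ \ell(a)\le 1\}$$
is compact in operator norm. ∎

The seminorm $L$ is the larger of the left and right Hilbert module norms of $\partial a$, as in [25], and the elements on which it is finite form a \*-algebra. By (1),
$$\mathcal E(a)^{1/2}\le\ell(a)\le L(a).$$
On a closed Riemannian manifold both seminorms give the Lipschitz number of a real function, and $r_\infty$ is at most the diameter.

Both seminorms are \*-invariant and have norm-closed unit balls. For if $a_j\to a$ in norm and $\mathcal E(a_j)\le 1$, then $a\in\mathcal B$ and $\partial a_j\to\partial a$ weakly. Hence if $X$ is compact, so is the corresponding ball for $L$. By [21], each of the two seminorms then makes its domain a compact quantum metric space.

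**Definition 3.** The *entropy* of a density is $\mathrm{Ent}(\rho)=\tau(\rho\log\rho)$. The *Fisher information* of a regular density is $I(\sigma)=\mathcal E(\log\sigma,\sigma)=|\partial\log\sigma|_\sigma^2$. ∎

We recall some standard facts [18], [26]. Entropy is nonnegative, is $L^2$-continuous on norm-bounded sets, and is not increased by $P_t$. Jensen's inequality gives
$$-2\log\tau(\rho^{1/2})\le\mathrm{Ent}(\rho)\le\log\|\rho\|_2^2.\tag{2}$$
Convexity of $x\log x$ and operator monotonicity of the logarithm give, for $0\le c\le1$,
$$0\le c\,\mathrm{Ent}(\rho)+(1-c)\mathrm{Ent}(\rho')-\mathrm{Ent}(c\rho+(1-c)\rho')\le\log2.\tag{3}$$
If $\rho$ is invertible and $t>0$, then $P_t\rho$ is regular and
$$\frac d{dt}\mathrm{Ent}(P_t\rho)=-I(P_t\rho).\tag{4}$$
Any density $\rho$ is the bounded $L^2$ limit of the regular densities $(1-\epsilon)P_\epsilon\rho+\epsilon$.

**Definition 4.** Let $b,\kappa\ge0$. We say $X$ satisfies $\mathrm{Dim}(N,b,\kappa)$ if
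$$\mathrm{Ent}(P_s\rho)-\mathrm{Ent}(P_t\rho)\le\frac N2\log\frac ts+b+\kappa(t-s)$$
for all $0<s<t$ and all densities $\rho$ in every $M_n(M)$. In this case put $\beta=\frac N2\log 2+b+\kappa$, so that
$$\mathrm{Ent}(P_s\rho)-\mathrm{Ent}(P_{2s}\rho)\le\beta\qquad(0<s\le1).$$
Also let $S(t)$ be the supremum of $\mathrm{Ent}(P_t\rho)$ over all $n$ and all densities $\rho\in M_n(M)$ with $E\rho=1$. ∎

Our first lemma uses an argument of Otto and Villani [19]; compare [1] and [6].

**Lemma 5.** *If $X$ satisfies $\mathrm{Dim}(N,b,\kappa)$, then $\|a-P_ta\|\le5\sqrt{\beta t}\,\ell(a)$ for all $a\in\mathcal B$ and $0<t\le1$.*

*Proof.* Suppose first that $a$ is self-adjoint. By (1) and the Cauchy–Schwarz inequality, $|\mathcal E(a,\sigma)|\le\ell(a)I(\sigma)^{1/2}$ for regular $\sigma$. So if $\rho\in M$ is an invertible density and $s\le1$, then (4) yields
$$|\tau(\rho(P_sa-P_{2s}a))|\le\int_s^{2s}|\mathcal E(a,P_u\rho)|\,du\le\ell(a)\Big(s\int_s^{2s}I(P_u\rho)\,du\Big)^{1/2}\le\ell(a)\sqrt{\beta s}.$$
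Taking the supremum over $\rho$ gives $\|P_sa-P_{2s}a\|\le\ell(a)\sqrt{\beta s}$. Sum over $s=2^{-j}t$, $j\ge1$, and use that $P_sa\to a$ weak\*. This proves the lemma with constant $1+\sqrt2$. For general $a$, treat the real and imaginary parts separately. ∎

Definition 4 says nothing about the entropy lost during the time interval $[0,s]$. The next lemma shows that this loss is bounded when the density is the square of a slowly varying element. This is what will give the classical exponents.

**Lemma 6.** *Suppose $X$ satisfies $\mathrm{Dim}(N,b,\kappa)$. Let $0<s\le1$, let $\eta\in M_n(M)$ with $\|\eta\|_2=1$, and put $\xi=P_s\eta$, $c=\|\xi\|_2^2$, and $\rho=\xi\xi^*/c$. Then*
$$\mathrm{Ent}(\rho)\le\mathrm{Ent}(P_s\rho)+\frac{\beta+\log2}{c}.$$

*Proof.* Let $\sigma=\eta\eta^*$. The Kadison–Schwarz inequality says that $P_s\sigma\ge c\rho$. So $P_s\sigma=c\rho+(1-c)\rho'$ for some density $\rho'$. By the two halves of (3),
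$$\mathrm{Ent}(P_s\sigma)\ge c\,\mathrm{Ent}(\rho)+(1-c)\mathrm{Ent}(\rho')-\log2$$
and
$$\mathrm{Ent}(P_{2s}\sigma)\le c\,\mathrm{Ent}(P_s\rho)+(1-c)\mathrm{Ent}(P_s\rho')\le c\,\mathrm{Ent}(P_s\rho)+(1-c)\mathrm{Ent}(\rho').$$
The left sides differ by at most $\beta$, and the lemma follows by subtraction. ∎

## 3. The compactness theorem

We first draw the consequences of a bound on $S(1)$, and then show that a spectral gap supplies one. Let $\Pi_\Lambda$ be the spectral projection of $\Delta$ for the interval $[0,\Lambda]$. The column of vectors used in part (b) below is modelled on the multiplicity bound of [8].

**Theorem 7.** *Suppose $X$ satisfies $\mathrm{Dim}(N,b,\kappa)$ and $S(1)\le S_0$. Then there is a constant $C=C(N,b,\kappa,S_0)$ such that:*

*(a). $\|P_tx\|\le Ct^{-N/2}\|x\|_1$ for $0<t\le1$.*

*(b). $\mathrm{rank}\,\Pi_\Lambda\le C\Lambda^{N/2}$ for $\Lambda\ge1$, and $M$ is injective.*

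*(c). For $\Lambda\ge2$, every $a\in\mathcal B$ lies within operator norm distance $C(\log\Lambda/\Lambda)^{1/2}\ell(a)$ of the range of $\Pi_\Lambda$.*

*Proof.* By Definition 4,
$$S(s)\le C+\frac N2\log\frac1s\qquad(0<s\le1).\tag{5}$$

(a). Let $x\in\mathcal B$ satisfy $\|x\|_2=1$ and $4s\mathcal E(x)\le1$. Then $c=\|P_sx\|_2^2\ge1-2s\mathcal E(x)\ge\frac12$. Apply Lemma 6 with $\eta=x$. Since $\tau(\rho^{1/2})=c^{-1/2}\|P_sx\|_1\le\sqrt2\|x\|_1$, inequality (2) gives
$$-\log(2\|x\|_1^2)\le\mathrm{Ent}(\rho)\le S(s)+2(\beta+\log2).$$
By (5), this means that $1\le Cs^{-N/2}\|x\|_1^2$. Thus every $x\in\mathcal B$ satisfies the Nash inequality
$$\|x\|_2^2\le4s\,\mathcal E(x)+Cs^{-N/2}\|x\|_1^2\qquad(0<s\le1).$$

Now let $x\in M$ with $\|x\|_1\le1$, and put $u(t)=\|P_tx\|_2^2$ and $m=1+N/2$. We have $u'=-2\mathcal E(P_tx)$. Applying the Nash inequality to $P_tx$ with $s=t/(2m)$ gives
$$u+\frac tm u'\le Ct^{-N/2}\qquad(0<t\le 1).$$
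That is, $(t^mu)'\le C$. Since $u$ is bounded, it follows that $u(t)\le Ct^{-N/2}$. By duality,
$$\|P_t\|_{L^2\to M}=\|P_t\|_{L^1\to L^2}\le Ct^{-N/4},\tag{6}$$
and (a) follows by composition.

(b). By (6) the range of $\Pi_\Lambda$ lies in $M$. Let $x_1,\dots,x_k$ be orthonormal vectors in this range. Let $\xi\in M_k(M)$ have these as its first column and zeros elsewhere. Then $\rho=\xi\xi^*=(x_ix_j^*)$ is a density with $E\rho=1$. Its support is equivalent to that of $\xi^*\xi$ and so has trace at most $1/k$. Hence $\tau(\rho^{1/2})^2\le1/k$, and $\mathrm{Ent}(\rho)\ge\log k$ by (2).

Put $s=1/\Lambda$. Then $\xi=P_s\eta$, where $\eta=e^{s\Delta}\xi$ lies in $M_k(M)$ and $\|\eta\|_2\le e$. Lemma 6, applied to $\eta/\|\eta\|_2$, gives
$$\log k\le S(1/\Lambda)+e^2(\beta+\log2).$$
By (5), $k\le C\Lambda^{N/2}$. Finally, a Dirichlet space whose eigenvalue counting function grows subexponentially has an injective von Neumann algebra [4].

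(c). Put $t=\min(1,N\log\Lambda/\Lambda)$. We have $\|(1-\Pi_\Lambda)a\|_2\le\Lambda^{-1/2}\ell(a)$. So Lemma 5 and (6), the latter at time $t/2$, give
$$\|a-P_t\Pi_\Lambda a\|\le C\big(\sqrt t+t^{-N/4}e^{-t\Lambda/2}\Lambda^{-1/2}\big)\ell(a).$$
By the choice of $t$, the factor $t^{-N/4}e^{-t\Lambda/2}$ is at most $C$. This proves (c). ∎

**Corollary 8.** *Fix $N,b,\kappa,S_0,r$. Every $X$ which satisfies $\mathrm{Dim}(N,b,\kappa)$, $S(1)\le S_0$, and $r_1\le r$ is compact. For $\epsilon\le\frac12$, the set $B_X$ has an $\epsilon$-net with at most*
$$\exp\big(C\epsilon^{-N}(\log(1/\epsilon))^{N/2+1}\big)$$
*elements. With either seminorm $\ell$ or $L$, these spaces form a totally bounded class for quantum Gromov–Hausdorff distance.*

*Proof.* The set $B_X$ is closed and lies in the ball of radius $2r$. Take $\Lambda=C\epsilon^{-2}\log(1/\epsilon)$ in Theorem 7. Then $B_X$ lies within $\epsilon/4$ of a subspace of dimension $d\le C\epsilon^{-N}(\log(1/\epsilon))^{N/2}$. A volume comparison in this subspace gives an $\epsilon$-net with at most $(C/\epsilon)^{2d}$ elements. So $X$ is compact.

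Rieffel's criterion ([22], section 13) says that a class is totally bounded if its state spaces have uniformly bounded diameters and uniformly bounded $\epsilon$-covering numbers for each $\epsilon$. Here the diameters are at most $2r$. For either seminorm, the self-adjoint elements of trace zero in its unit ball form a subset of $B_X$. So they have an $\epsilon$-net $a_1,\dots,a_m$, with $m$ bounded independently of $X$. The distance between two states $\phi,\psi$ is at most $2\epsilon+\max_i|\phi(a_i)-\psi(a_i)|$, and $\phi(a_i)\in[-r,r]$. Hence the state space is covered by $(1+2r/\epsilon)^m$ sets of diameter at most $3\epsilon$. ∎

In the next lemma we do not know in advance that $S(1)$ is finite. This is the reason for the auxiliary parameter $R$.

**Lemma 9.** *Suppose $X$ satisfies $\mathrm{Dim}(N,b,\frac18)$ and has gap $1$. Then $S(1)\le C(N,b)$.*

*Proof.* Fix $n$ and $R\ge1$. For $j\ge0$ let $\mathcal D_j$ be the set of densities $\rho\in M_n(M)$ with $\rho\le2^jR$ and $E\rho\le2^j$. This set is invariant under $P_t$. Put
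$$s_j=\sup\{\mathrm{Ent}(P_1\rho):\rho\in\mathcal D_j\}\le\log(2^jR).$$

Let $\rho\in\mathcal D_j$, $\sigma=P_1\rho$, and $t=s_j+1$. Let $p$ be the spectral projection of $\sigma$ for $[0,e^{2t}]$. Since $x\log x\ge-1$,
$$2t\,\tau(\sigma(1-p))\le\mathrm{Ent}(\sigma)+1\le t,$$
and so $\tau(\sigma p)\ge\frac12$. Define $\sigma_1=\sigma p/\tau(\sigma p)$ and $\sigma_2=2\sigma-\sigma_1$. These are densities dominated by $2\sigma$, so both belong to $\mathcal D_{j+1}$.

We have $\|\sigma_1\|_2^2\le\|\sigma_1\|\le2e^{2t}$. The gap, applied entrywise, gives
$$\|P_t\sigma_1\|_2^2=\|E\sigma_1\|_2^2+\|P_t\sigma_1-E\sigma_1\|_2^2\le2^{j+1}+2.$$
So $\mathrm{Ent}(P_t\sigma_1)\le j+2$ by (2). Since $t\ge1$, we also have $\mathrm{Ent}(P_t\sigma_2)\le s_{j+1}$.

Now apply Definition 4 to $\rho$ at times $1$ and $t+1$, and use convexity of entropy. We get
$$\mathrm{Ent}(\sigma)\le\frac N2\log(s_j+2)+b+\frac{s_j+1}8+\frac{j+2}2+\frac{s_{j+1}}2.$$
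The first term on the right is at most $s_j/8+C$. Taking the supremum over $\rho$ and rearranging,
$$s_j\le C+j+\tfrac23s_{j+1}.$$
Because $(2/3)^js_j\to0$, iteration gives $s_0\le\sum_j(2/3)^j(C+j)$. This bound does not depend on $n$ or $R$, so it bounds $S(1)$. ∎

**Theorem 10.** *Suppose $X$ satisfies $\mathrm{Dim}(N,b,\kappa)$ and has gap $\lambda\ge8\kappa$. Then $X$ is compact, $M$ is injective, and $\Delta$ has discrete spectrum $0=\lambda_0<\lambda_1\le\cdots$. With $C=C(N,b)$,*
$$r_1\le\frac C{\sqrt\lambda},\qquad\lambda_k\ge\frac{\lambda\,k^{2/N}}C,\qquad\|P_t\|_{L^1\to M}\le C\big(1+(\lambda t)^{-N/2}\big).$$
*For fixed $N,b,\kappa,\lambda$, these spaces form a totally bounded class for quantum Gromov–Hausdorff distance.*

*Proof.* Replacing $P_t$ by $P_{t/\lambda}$ divides $\Delta$ and $\kappa$ by $\lambda$, and divides both seminorms by $\sqrt\lambda$. So we may assume $\lambda=1$ and $\kappa=\frac18$. Lemma 9 then shows that Theorem 7 applies. The gap gives $\|a-\tau(a)\|_2^2\le\mathcal E(a)\le\ell(a)^2$. So by Lemma 5 and (6),
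$$\|a-\tau(a)\|\le\|a-P_1a\|+\|P_1(a-\tau(a))\|\le C\ell(a).$$
Thus $r_1\le C$. The other assertions follow from Theorem 7 and Corollary 8. ∎

## 4. Lower Ricci curvature bounds

The following condition was introduced for matrix algebras in [27], where noncommutative examples may be found. We use it with the logarithmic mean.

**Definition 11.** $X$ satisfies $\mathrm{CGE}(K,N)$ if
$$|\partial P_ta|_\rho^2+\frac{1-e^{-2Kt}}{KN}\,|\mathcal E(a,P_t\rho)|^2\le e^{-2Kt}\,|\partial a|_{P_t\rho}^2\tag{7}$$
for all $n$, all $t>0$, all $a\in M_n(\mathcal B)$, and all regular densities $\rho\in M_n(M)$. When $K=0$ the fraction is read as $2t/N$. ∎

A closed Riemannian manifold with $\mathrm{Ric}\ge K$ and dimension at most $N$ satisfies this condition. To see this, take smooth matrix-valued $a$ and $\rho$, and put $\rho_s=P_s\rho$ and $F(s)=|\nabla P_{t-s}a|^2_{\rho_s}$. Concavity of the logarithmic mean gives $(d/ds+\Delta)\hat\rho_s\ge0$. Bochner's formula and the Cauchy–Schwarz inequality then give
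$$F'\ge2KF+\frac2N|\mathcal E(a,P_t\rho)|^2,$$
which integrates to (7). The general case follows by approximation.

Part (a) of the next lemma is in substance contained in [27], and part (b) is the usual reverse Poincaré argument.

**Lemma 12.** *Suppose $X$ satisfies $\mathrm{CGE}(K,N)$.*

*(a). $I(P_t\rho)\le N/(2t)+NK_-$ for every regular density $\rho$. Hence $X$ satisfies $\mathrm{Dim}(N,0,NK_-)$.*

*(b). $\ell(P_ta)\le e^{K_-t}\|a\|/\sqrt{2t}$ for every self-adjoint $a\in M$.*

*Proof.* (a). Take $a=\log P_t\rho$ in (7) and drop the first term. Both $\mathcal E(a,P_t\rho)$ and $|\partial a|^2_{P_t\rho}$ equal $I(P_t\rho)$. So
$$I(P_t\rho)\le\frac{KN}{e^{2Kt}-1}\le\frac N{2t}+NK_-.$$
Now integrate, using (4), and approximate a general density by regular ones.

(b). Let $\rho$ be regular, and put $\rho_s=P_s\rho$ and $a_s=P_{t-s}a$ for $0<s<t$. By the Leibniz rule, (1), and (7),
$$\begin{aligned}\frac d{ds}\tau(\rho_sa_s^2)&=\mathcal E(\rho_sa_s+a_s\rho_s,a_s)-\mathcal E(\rho_s,a_s^2)\\&=\|\rho_s^{1/2}\partial a_s\|^2+\|(\partial a_s)\rho_s^{1/2}\|^2\\&\ge2|\partial a_s|^2_{\rho_s}\ge2e^{2Ks}|\partial P_ta|_\rho^2.\end{aligned}$$
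Since $0\le\tau(\rho_sa_s^2)\le\|a\|^2$, integrating over $s$ proves (b). ∎

It remains to bound the entropy in terms of the radius. Classically one would use the fact that the logarithm of the heat kernel is Lipschitz. Here we control its gradient only against one density at a time, and a minimax argument makes up the difference.

**Lemma 13.** *If $X$ satisfies $\mathrm{CGE}(K,N)$, then $S(1)\le\log6+\gamma r_\infty$, where $\gamma^2=3e^{2K_-}N(\frac12+K_-)$.*

*Proof.* By approximation it is enough to consider a regular density $\rho\in M_n(M)$ with $E\rho=1$. Put $R=\|\rho\|+1\ge 2$. Let $\mathcal C$ be the set of self-adjoint $a\in M_n(\mathcal B)$ such that
$$\|a\|\le\log R,\qquad\mathcal E(a)\le\gamma^2,\qquad\tau((\rho-1)a)\ge\mathrm{Ent}(P_1\rho)-\log6.$$
This set is bounded, closed, and convex in the Hilbert space $\mathrm{dom}(\Delta^{1/2})$, so it is weakly compact. We claim that for each regular density $\mu\in M_n(M)$ there is an $a\in\mathcal C$ with $|\partial a|_\mu\le\gamma$.

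Let $f(x)=-\log(x^{-1}+R^{-1})$, an operator monotone function on $(0,\infty)$. Define
$$\nu=\tfrac13(\mu+\rho+1),\qquad\sigma=P_1\nu,\qquad h=f(3\sigma),\qquad a=P_1h.$$
Since $3\sigma\ge P_1\rho+1$, and $f(x)\ge\log x-\log2$ on $[1,R]$, we have
$$\log(P_1\rho+1)-\log2\le h\le\log R.$$
In particular $\|a\|\le\log R$. Also $\tau(h)\le\tau(\log3\sigma)\le\log3$, so that
$$\tau((\rho-1)a)=\tau(P_1(\rho)h)-\tau(h)\ge\mathrm{Ent}(P_1\rho)-\log6.$$

Next, $h=g(\log\sigma)$, where $g(y)=f(3e^y)$ satisfies $0<g'<1$. By the chain rule, $\partial h$ is obtained from $\partial\log\sigma$ by a contraction which commutes with $\hat\sigma$. So (7) and Lemma 12 (a) give
$$|\partial a|_\nu^2\le e^{-2K}|\partial h|_\sigma^2\le e^{-2K}I(\sigma)\le\gamma^2/3.$$
Both $\mu$ and $1$ are dominated by $3\nu$. Hence $|\partial a|_\mu^2\le\gamma^2$ and $\mathcal E(a)\le\gamma^2$. This proves the claim.

The function $(a,\mu)\mapsto|\partial a|_\mu^2$ is convex and weakly lower semicontinuous on the compact convex set $\mathcal C$, and concave on the convex set of regular densities. For such a function Fan's theorem [5] says that $\min_a\sup_\mu=\sup_\mu\min_a$. Thus some $a\in\mathcal C$ has $\ell(a)\le\gamma$. Since $E\rho=1$,
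$$\mathrm{Ent}(P_1\rho)-\log6\le\tau((\rho-1)a)=\tau(\rho(a-Ea))\le\gamma r_\infty.\qquad∎$$

**Theorem 14.** *Fix $K\in\mathbf R$ and $N,r<\infty$. Consider the class of Dirichlet spaces which satisfy $\mathrm{CGE}(K,N)$ and have $r_\infty\le r$.*

*(a). Every member is compact, and $\ell$ is finite on a weak\*-dense subspace of $M$.*

*(b). Every member satisfies the conclusions of Theorem 7 and the covering estimate of Corollary 8, with $C=C(K,N,r)$. In particular, $\Delta$ has compact resolvent and $M$ is injective.*

*(c). With either seminorm $\ell$ or $L$, the class is totally bounded for quantum Gromov–Hausdorff distance.*

*Proof.* Lemma 12 (a) and Lemma 13 verify the hypotheses of Theorem 7 and Corollary 8, with constants depending only on $K$, $N$, and $r$. The density statement follows from Lemma 12 (b). ∎

Quantum Gromov–Hausdorff distance is complete [22], so every sequence in this class has a convergent subsequence. In nonnegative curvature we can dispense with the matrix radius, and we obtain Cheng's inequality as well.

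**Corollary 15.** *Suppose $M\ne\mathbf C$ and $X$ satisfies $\mathrm{CGE}(K,N)$ with $K\ge0$. Then the following are equivalent: $r_1<\infty$; $X$ has a gap; $X$ is compact. When they hold,*
$$\frac{\log2}8\le\lambda_1r_1^2\le C(N).$$
*If $K>0$ and $\ker\Delta=\mathbf C$, then they always hold, and $\lambda_1\ge K$.*

*Proof.* By Lemma 12 (a), $X$ satisfies $\mathrm{Dim}(N,0,0)$. So a gap implies compactness and the upper bound, by Theorem 10. Compactness clearly implies $r_1<\infty$.

Suppose $r_1<\infty$. By Lemma 12 (b), applied to real and imaginary parts,
$$\|P_ta-\tau(a)\|\le r_1\sqrt{2/t}\,\|a\|\qquad(a\in M).$$
So for $t=8r_1^2$ the map $P_t-\tau$ has norm at most $\frac12$ on $M$. By symmetry the same is true on $L^1$, and by interpolation on $L^2$. Thus $X$ has gap $(\log2)/(8r_1^2)$.

Finally, (7) with $\rho=1$ gives $\mathcal E(P_ta)\le e^{-2Kt}\mathcal E(a)$. So $\Delta$ has no spectrum in $(0,K)$. ∎

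The Bakry–Émery form of the curvature-dimension condition would not suffice here. On any $(M,\tau)$, the generator $\Delta=1-\tau$ satisfies
$$\Gamma_2(a)\ge\tfrac14\Gamma(a)+\tfrac18(\Delta a)^*\Delta a$$
on all matrix levels. But $L(a)$ is then comparable to $\|a-\tau(a)\|$, so compactness fails whenever $M$ is infinite-dimensional.

## 5. Further properties

We now turn to sub-Riemannian metrics. Let $G$ be a connected Lie group of polynomial volume growth, and let $Y_1,\dots,Y_m$ generate its Lie algebra. Write $|g|$ for the Carnot–Carathéodory distance to the identity, $V(r)$ for the Haar measure of a ball of radius $r$, and $p_t$ for the heat kernel of $\sum Y_i^2$.

We use the following facts ([24], Chapter VIII). The group $G$ is unimodular and $p_t(g^{-1})=p_t(g)$. For some $N$ we have $V(r')\le C(r'/r)^NV(r)$ whenever $r\le r'$. For all $t>0$,
$$C^{-1}e^{-C|g|^2/t}\le V(\sqrt t)\,p_t(g)\le Ce^{-|g|^2/(Ct)},\qquad\int|Y_ip_t|\le Ct^{-1/2}.\tag{8}$$

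Let $\alpha$ be a continuous trace-preserving action of $G$ on $(M,\tau)$, and let $\delta_i$ be the derivation generated by $Y_i$. Then $P_t=\int p_t(g)\alpha_g\,dg$ defines a Dirichlet space. We may take $\partial=\delta_1\oplus\cdots\oplus\delta_m$, so that
$$L(a)^2=\max\Big(\Big\|\sum\delta_i(a)^*\delta_i(a)\Big\|,\ \Big\|\sum\delta_i(a)\delta_i(a)^*\Big\|\Big).$$
The first step of the next proof is a form of the entropy inequality of Kaimanovich and Vershik [11]; compare the transference arguments in [6].

**Theorem 16.** *This space satisfies $\mathrm{Dim}(N,b,0)$, with $N$ and $b$ depending only on $G$ and the $Y_i$. If $G$ is stratified of homogeneous dimension $Q$ and the $Y_i$ span the first layer, we may take $N=Q$ and $b=0$. The following are equivalent:*

*(i). $\|a-\tau(a)\|\le rL(a)$ for some $r$ and all $a\in\mathcal B$.*

*(ii). The space has a gap.*

*(iii). $\{a\in\mathcal B:\tau(a)=0,\ L(a)\le1\}$ is compact in operator norm.*

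*Proof.* Let $\rho\in M_n(M)$ be an invertible density. For a probability density $f$ on $G$, put $\Phi(f)=\int f(g)\alpha_g(\rho)\,dg$. The map $\Phi$ is the predual of a normal unital completely positive map, so it does not increase relative entropy $H(\cdot|\cdot)$ [18].

Write $gf$ for the left translate of $f$. Then $\alpha_gP_s\rho=\Phi(gp_s)$, $P_t\rho=\Phi(p_t)$, and $p_t=\int p_{t-s}(g)\,gp_s\,dg$. Therefore
$$\begin{aligned}\mathrm{Ent}(P_s\rho)-\mathrm{Ent}(P_t\rho)&=\int p_{t-s}(g)\,H(\alpha_gP_s\rho\,|\,P_t\rho)\,dg\\&\le\int p_{t-s}(g)\,H(gp_s\,|\,p_t)\,dg=h(t)-h(s),\end{aligned}$$
where $h(t)=-\int p_t\log p_t$. By (8) and volume doubling, $\int p_t(g)|g|^2dg\le Ct$, and so $|h(t)-\log V(\sqrt t)|\le C$. This gives $\mathrm{Dim}(N,b,0)$. In the stratified case the dilations show that $h(t)=h(1)+\frac Q2\log t$.

Theorem 10 now shows that (ii) implies (iii), and (iii) clearly implies (i). Finally, (8) gives $L(P_ta)\le Ct^{-1/2}\|a\|$. So (i) implies $\|P_ta-\tau(a)\|\le Crt^{-1/2}\|a\|$, and (ii) follows as in Corollary 15. ∎

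Take $G$ to be the Heisenberg group, acting on the von Neumann algebra of a quantum Heisenberg manifold [20]. Then $L$ is the seminorm of [25], Definition 11, and $N=4$. The representation of $G$ on $L^2(M)$ does not depend on the deformation parameters. So $\Delta$ has the spectrum of the classical sub-Laplacian, and in particular it has a gap. We recover the compactness theorem of [25], with bounds that are uniform in the deformation parameters. Since $\lambda_k$ is comparable to $k^{1/2}$ in this example, the exponent in Theorem 10 cannot be improved.

Our last result says that the class in Theorem 10 is closed under spectral limits, in the spirit of [12]. We do not claim that the metric of the spectral limit is the Gromov–Hausdorff limit of the metrics.

**Theorem 17.** *Let $X_i$ be a sequence of spaces which satisfy $\mathrm{Dim}(N,b,\kappa)$ and have gap $\lambda\ge8\kappa$. Let $(x_k^i)_k$ be orthonormal eigenbases, with eigenvalues $\lambda_k^i$ in increasing order, and let $\omega$ be a free ultrafilter. Then there is a Dirichlet space $X$, satisfying the same two conditions, whose eigenvalues are the finite limits $\lambda_k=\lim_\omega\lambda_k^i$. It has an orthonormal eigenbasis $(x_k)$ whose mixed \*-moments are the limits of those of $(x_k^i)$.*

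*Proof.* We put $\lambda_k^i=\infty$ if the basis has run out. The maps $P_t^i$ induce a semigroup $P_t$ on the tracial ultraproduct. Let $M$ be the set of elements $x$ of the ultraproduct such that $\|P_tx-x\|_2\to0$ as $t\to0$. Equivalently, $e_t(x)=\langle x-P_tx,x\rangle^{1/2}$ tends to zero.

Each $e_t^2$ is the form of the Dirichlet space with bounded generator $1-P_t$. So $e_t(xy)\le\|x\|e_t(y)+e_t(x)\|y\|$. Thus $M$ is an invariant \*-subalgebra which is closed for $\|\cdot\|_2$, and $X=(M,\tau,P)$ is a Dirichlet space. The gap passes to $X$. So does the inequality of Definition 4, because densities lift to bounded sequences of densities, and $x\log x$ is continuous.

If $\lambda_k<\infty$, then by (6) the sequence $(x_k^i)_i$ is bounded along $\omega$. It defines an eigenvector $x_k\in M$, and the moments converge by construction. The uniform eigenvalue bound in Theorem 10 lets us pass to the limit in the eigenvector expansions, giving
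$$\|P_tx\|_2^2=\sum_{\lambda_k<\infty}e^{-2t\lambda_k}|\langle x,x_k\rangle|^2\qquad(x\in M,\ t>0).$$
Letting $t\to0$ shows that $(x_k)$ is a basis of $L^2(M)$. ∎

---

[1] E. A. Carlen and J. Maas, Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance, *J. Funct. Anal.* **273** (2017), 1810–1869.

[2] S.-Y. Cheng, Eigenvalue comparison theorems and its geometric applications, *Math. Z.* **143** (1975), 289–297.

[3] F. Cipriani and J.-L. Sauvageot, Derivations as square roots of Dirichlet forms, *J. Funct. Anal.* **201** (2003), 78–120.

[4] ———, Amenability and subexponential spectral growth rate of Dirichlet forms on von Neumann algebras, *Adv. Math.* **322** (2017), 308–340.

[5] K. Fan, Minimax theorems, *Proc. Nat. Acad. Sci. USA* **39** (1953), 42–47.

[6] L. Gao, M. Junge, and N. LaRacuente, Fisher information and logarithmic Sobolev inequality for matrix-valued functions, *Ann. Henri Poincaré* **21** (2020), 3409–3478.

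[7] M. Gromov, *Metric Structures for Riemannian and Non-Riemannian Spaces* (Birkhäuser, 1999).

[8] R. Høegh-Krohn, M. B. Landstad, and E. Størmer, Compact ergodic groups of automorphisms, *Ann. of Math.* **114** (1981), 75–86.

[9] D. Jekel and T. B. Landry, Compact quantum metric spaces from free probability, arXiv:2606.19578.

[10] M. Junge and T. Mei, Noncommutative Riesz transforms – a probabilistic approach, *Amer. J. Math.* **132** (2010), 611–680.

[11] V. A. Kaimanovich and A. M. Vershik, Random walks on discrete groups: boundary and entropy, *Ann. Probab.* **11** (1983), 457–490.

[12] A. Kasue and H. Kumura, Spectral convergence of Riemannian manifolds, *Tohoku Math. J.* **46** (1994), 147–179.

[13] M. Klisse, Word-length spectral triples of $(\mathbf Z/2\mathbf Z)\wr\mathbf F_d$ are not metric, arXiv:2608.12080.

[14] F. Kubo and T. Ando, Means of positive linear operators, *Math. Ann.* **246** (1980), 205–224.

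[15] F. Latrémolière, A compactness theorem for the dual Gromov–Hausdorff propinquity, arXiv:1501.06121.

[16] H. Li, Metric aspects of noncommutative homogeneous spaces, *J. Funct. Anal.* **257** (2009), 2325–2350.

[17] P. Li and S.-T. Yau, On the parabolic kernel of the Schrödinger operator, *Acta Math.* **156** (1986), 153–201.

[18] M. Ohya and D. Petz, *Quantum Entropy and Its Use* (Springer, 1993).

[19] F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* **173** (2000), 361–400.

[20] M. A. Rieffel, Deformation quantization of Heisenberg manifolds, *Comm. Math. Phys.* **122** (1989), 531–562.

[21] ———, Metrics on states from actions of compact groups, *Doc. Math.* **3** (1998), 215–229.

[22] ———, Gromov–Hausdorff distance for quantum metric spaces, *Mem. Amer. Math. Soc.* **168** (2004), no. 796, 1–65.

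[23] Y. Soibelman, Collapsing conformal field theories, spaces with non-negative Ricci curvature and non-commutative geometry, in *Mathematical Foundations of Quantum Field Theory and Perturbative String Theory*, Proc. Sympos. Pure Math. **83** (2011).

[24] N. Th. Varopoulos, L. Saloff-Coste, and T. Coulhon, *Analysis and Geometry on Groups* (Cambridge University Press, 1992).

[25] N. Weaver, Sub-Riemannian metrics for quantum Heisenberg manifolds, *J. Operator Theory* **43** (2000), 223–242.

[26] M. Wirth, A noncommutative transport metric and symmetric quantum Markov semigroups as gradient flows of the entropy, arXiv:1808.05419.

[27] M. Wirth and H. Zhang, Curvature-dimension conditions for symmetric quantum Markov semigroups, *Ann. Henri Poincaré* **24** (2023), 717–750.
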